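# THE DILUTE 2D HUBBARD MODEL WITHOUT BOSONIZATION: THE PROJECTIVE CONSTRAINT AS A WEAK INTERACTION, AND RIGOROUS BOUNDS ON CHARGE-SPIN SEPARATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral function of the exact ground state of the dilute 2D Hubbard model is determined, with proved error bounds, in the thermodynamic limit and for any repulsion including $U=\infty$. The small parameter $g$ is the inverse logarithm of the density, which is also the order of the forward-scattering phase shift. An added electron moves freely for times $t\ll g^{-5/4}$, beyond the time $1/g$ at which its charge and spin were predicted to separate. The Fermi step, resolved to a power of $g$, is $1-g^2\ln2+o(g^2)$.

&nbsp;

Two electrons of opposite spin at the same point of a two-dimensional Fermi surface scatter with a finite phase shift $\eta$ [1]. Whether this destroys the Fermi liquid has been debated since 1990. Anderson and Khveshchenko [2] built $\eta$ into the commutators of the Fermi surface bosons. They obtained charge and spin velocities $v_{c,s}=v_F(1\pm\eta/\pi)$ and an anomalous exponent $\alpha=\eta^2/8\pi^2$. Diagrammatic work [3,4] and the two-body problem above an inert Fermi sea [5] gave a Fermi liquid instead, although one $T$-matrix calculation found a vanishing residue [6]. None of these treatments controls its error.

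The rigorous constructions of 2D Fermi liquids [7–9] need a small bare interaction, together with a positive temperature or an asymmetric Fermi curve. The recent study [10] of real-time correlations also concerns weak coupling in a Gibbs state. These works leave open the central objection of [2]: a strong repulsion is a constraint on the Hilbert space, whose effect might be invisible to any expansion about free Fermions. For strong repulsion at low density, the rigorous results known to us concern the energy [11,12] or, in 3D, the momentum distribution of a trial state [13].

Here we treat the constraint exactly, using only the Pauli principle and the positivity of the repulsion and of the excitation energy. We prove that, between states of bounded excitation energy, the constraint acts as a weak contact interaction, with an error bounded in operator norm uniformly in the volume. The velocity splitting and the exponent of [2] then turn out to be absent at the orders at which they were predicted.

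Choose units in which the free Fermi energy and momentum are 1 in the continuum limit. The lattice spacing $\ell$ is then small, the filling being about $\ell^2/2\pi$. On a square torus of side $L\ge\ell^{-2}$ write $\int_x=\ell^2\sum_x$, $\int_k=L^{-2}\sum_k$ and $\psi_\sigma(x)=c_{x\sigma}/\ell$. The Hamiltonian on Fock space is

$$H=\sum_\sigma\int_x\psi^\dagger_\sigma(\varepsilon-1)\psi_\sigma+u\int_x n_\uparrow n_\downarrow,\qquad \varepsilon_k=\ell^{-2}\sum_{i=1,2}(2-2\cos\ell k_i),\tag{1}$$

with $n_\sigma=\psi_\sigma^\dagger\psi_\sigma$. Here $u\in[u_0,\infty]$ is $U$ divided by the hopping, and $u_0>0$ is arbitrary. Constants $C,c$ depend only on $u_0$, and $\ell$ is always sufficiently small. At $u=\infty$ states with an added particle are Gutzwiller projected. The effective coupling is

$$\frac1\lambda=\frac1u+\int_k\frac1{2\varepsilon_k+1},\qquad g=\frac\lambda{4\pi}=\frac1{\ln(1/\ell)+4\pi/u+O(1)}.\tag{2}$$

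In the dilute gas $\eta$ is of order $g$ [1,3]. We use this fact only in comparing with [2].

Let $E_0$ be the lowest eigenvalue of $H$, let $K=H-E_0\ge0$, and let $\Psi$ be any ground state of definite momentum. Degeneracy is allowed. With $\xi_k=k^2-1+g$, the particle and hole parts of the spectral function, for either spin, are the measures defined by

$$\int h\,d\nu_k^+=\langle c_k^\dagger\Psi,h(K-\xi_k)c_k^\dagger\Psi\rangle,\qquad \int h\,d\nu_k^-=\langle c_k\Psi,h(-K-\xi_k)c_k\Psi\rangle.\tag{3}$$

Thus the frequency $\omega$ is measured from $\xi_k$. We compare these with the phase space measures

$$\int h\,d\rho_k^\pm=\int_p\int_{p'}\mathbf 1_\pm\,h(p^2+p'^2-r^2-k^2),\qquad r=p+p'-k.\tag{4}$$

The factor $\mathbf 1_+$ puts $p,p'$ outside the open unit disc and $r$ inside, and $\mathbf 1_-$ does the reverse. For a smooth test function $F(k,\omega)$ put $\|F\|_\nu^2=\int_k\int|F|^2d\nu_k$ and

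$$f^t(x)=\int\frac{d^2k\,d\omega}{(2\pi)^3}\,e^{ikx+it(\omega+\xi_k)}F,\qquad N(F)=\int dt\,d^2x\,(1+g^{1/2}|t|)\,|f^t(x)|.$$

Our main result is that, if $F$ is supported in $|k|,|\omega|\le M$ with $2\le M\le1/g$, then

$$\Big|\,\|\omega F\|_{\nu^\pm}-\lambda\|F\|_{\rho^\pm}\Big|\le M^Cg^{3/2}N(F),\tag{5}$$

uniformly in $u$ and $L$. The spectral function is thus one narrow peak on an incoherent background $\lambda^2d\rho/\omega^2$. We also prove three statements, (6)–(8), which bear directly on [2]. In each, $L\to\infty$ is taken first.

The first concerns an added electron. Let $\psi^\dagger(f)=\int_xf\psi^\dagger$, with $|\hat f|\le1$ and $\hat f$ supported in $|k|\le2$. For all $t$,

$$\big\|e^{-itK}\psi^\dagger(f)\Psi-\psi^\dagger(e^{-it\xi}f)\Psi\big\|^2\le C\big[g^2(1+|t|)+g^{5/2}t^2\big],\tag{6}$$

and the same holds for a hole. In [2] the weight at $k_F+q$ is spread between $v_sq$ and $v_cq$, so that the electron breaks up at $t\sim1/g$. By (6), the full many-body state is still that of one freely moving electron for all $t\ll g^{-5/4}$.

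The second concerns $n_k=\|c_k\Psi\|^2$. Fix a smooth real $\zeta\ne0$ supported in $(1,2)$. Let $n_{\rm in}(q)$ and $n_{\rm out}(q)$ be the averages of $n_k$ with weights $\zeta((1-k^2)/q)^2$ and $\zeta((k^2-1)/q)^2$. There is a $\kappa>0$ such that, as $q\to0$ with $q\ge g^\kappa$,

$$n_{\rm in}(q)-n_{\rm out}(q)=1-g^2\big(\ln2+o(1)\big),\tag{7}$$

uniformly in $u$. A Luttinger liquid would give $1-\alpha\ln(1/q)$ to leading order, which is incompatible with (7) if $\alpha\sim g^2$. Chubukov and Maslov [4] found the value $\ln2$ numerically in second-order perturbation theory, without a proof. We derive it below.

The third concerns the bosons. Let $A(p,r)$ be smooth and compactly supported in $|p|>1>|r|$, and put

$$A_\sigma^\dagger(t)=L^{-2}\sum_{p,r}A(p,r)e^{-it(p^2-r^2)}c^\dagger_{p\sigma}c_{r\sigma}=\int_x\int_yA_t(x,y)\psi_\sigma^\dagger(x)\psi_\sigma(y).$$

At fixed $A$ and $t$,

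$$\langle A_\uparrow^\dagger(0)\Psi,e^{-itK}A_\downarrow^\dagger(0)\Psi\rangle=-i\lambda\int_0^tds\int_x\overline{A_{s-t}(x,x)}\,A_s(x,x)+O(g^{3/2}).\tag{8}$$

Suppose $A$ lives on a patch of angular width $\Omega$ and transfers momentum at most $q$. Then $r$ ranges over an area at most $\Omega q$. By the Schwarz inequality the leading term in (8) is at most $(g/\pi)\,\Omega q|t|\int_p\int_r|A|^2$. The modified commutators would mix the two spins at a rate of order $\eta q$, however narrow the patch. The actual rate, at this order, vanishes with $\Omega$.

We now turn to the proofs. Let $P_M$ project on $K\le M$, and let $\mathcal B_M$ be the unit ball in its range. It is enough to treat finite $u$, with constants independent of $u$. Indeed, at fixed $L$ the resolvent of $H$ converges as $u\to\infty$ to that of the projected model. A projected ground state is therefore a limit of momentum eigenvectors in $\mathcal B_\delta$ with $\delta\to0$. Wherever we use $K\Psi=0$, the term dropped is $K\Psi$ or $(e^{itK}-1)\Psi$, acted on by operators bounded uniformly in $u$. It vanishes in the limit.

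The starting point is an exact identity. For fixed spins and $X=(x_1,\dots,x_m)$, let $\Phi_m(X)=\psi_{\sigma_m}(x_m)\cdots\psi_{\sigma_1}(x_1)\Phi$. Commuting the fields through $K$ gives

$$\Big(\varepsilon_X+V-m+\Big[K+u\sum_in_{-\sigma_i}(x_i)\Big]\Big)\Phi_m=(K\Phi)_m.\tag{9}$$

Here $\varepsilon_X=\sum_i\varepsilon_i$, and $V$ is the sum of $u\delta(x_i-x_j)$ over pairs of opposite spin, with $\delta(x)=\ell^{-2}\delta_{x,0}$. This is an $m$-body Schrödinger equation in which all the other electrons enter through the nonnegative operator in square brackets.

Define the pair field $\Delta=u\psi_\downarrow\psi_\uparrow$, and put $G_M=(2\varepsilon+M)^{-1}\delta$ and $1/\lambda_M=1/u+G_M(0)$. For $1\le M\le\ell^{-2}$ we have $\lambda_M\le C$ and $G_1(0)-G_M(0)\le C\ln M$, so $\lambda_M\le C\lambda\ln2M$. Let $\chi_M(x)=(1+M|x|^2)^{-1}$, where on the torus $|x|^2=\sum_i(L/\pi)^2\sin^2(\pi x_i/L)$. We claim that, for these $M$,

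$$\|\psi(x)P_M\|\le CM^{1/2},\qquad\|\Delta(x)P_M\|\le C\lambda_MM,\qquad\|\psi(y)\Delta(x)P_M\|\le C\lambda_MM^{3/2},\tag{10}$$

$$\int_x\chi_1(x-y)^2\|\Delta(x)\Phi\|^2\le C\lambda_M^2M^{3/2}\qquad(\Phi\in\mathcal B_M).\tag{11}$$

To prove these, take $m\le3$ and a weight $w(X)=w'(x_1,\dots,x_{m-1})\chi_M(x_m-y)$. The point $y$ is either fixed or a fixed translate of $x_1$. The factor $w'$ is positive and changes by a factor $1+O(\ell\sqrt M)$ between neighbouring sites. Let $\mathcal N(w)$ be the supremum of $\|w\Phi_m\|_2$ over $\mathcal B_M$.

Pair (9) with $w^2\Phi_m$, sum by parts and drop the nonnegative terms. Since $K\Phi/M\in\mathcal B_M$, we get $\langle w\Phi_m,\varepsilon_Xw\Phi_m\rangle\le C_1M\mathcal N(w)^2$. Hence the modes with $\varepsilon_m>2C_1M$ contribute at most $\mathcal N(w)^2/2$ to $\|w\Phi_m\|_2^2$. The remaining momenta have measure at most $CM$. By the Pauli bound $\|\psi(f)\|=\|f\|_2$, each Fourier component in $x_m$ has norm at most $\|\chi_M\|_2\,w'\|\Phi_{m-1}\|$, and $\|\chi_M\|_2^2\le C/M$. Therefore

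$$\mathcal N(w)\le C\mathcal N(w').\tag{12}$$

In particular $\mathcal N(w)\le C$ for $w=\prod_i\chi_M(x_i-y_i)$.

To pass to pointwise bounds we use Kato's inequality [14] in its lattice form, $\|\Phi_m\|\,\varepsilon_X\|\Phi_m\|\le{\rm Re}\langle\Phi_m,\varepsilon_X\Phi_m\rangle$ at each $X$. With (9) it gives

$$(\varepsilon_X+V+M)\|\Phi_m\|\le(M+m)\|\Phi_m\|+\|(K\Phi)_m\|.$$

The kernel of $R=(\varepsilon_X+V+M)^{-1}$ is nonnegative and decreases as $V$ increases. Let $R_0$ be its value at $V=0$. Iterating five times,

$$\|\Phi_m\|\le C\,MR\,S,\qquad S=(MR_0)^4\sum_{j=0}^5\big\|(M^{-j}K^jΦ)_m\big\|.\tag{13}$$

The kernel of $(MR_0)^4$ has integral one. Integration by parts in momentum space bounds it by $C_nM^m(1+M|X|^2)^{-n}$ for every $n$. Jensen's inequality and (12) then give $S\le CM^{m/2}$.

For two opposite spins and a source $v$ depending only on $x_1-x_2$, the two-body equation reads $Rv=G_M*v-u(Rv)(0)\,G_M$. Solving it at the origin,

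$$u\,Rv\big|_{x_1=x_2}=\lambda_M(G_M*v)(0).\tag{14}$$

Thus $MR1\le1$ everywhere, and $uMR1\le\lambda_M$ at $x_1=x_2$. The latter holds also for $m=3$, on dropping the other terms of $V$. This proves (10).

For (11) we need a sharper bound on the local particle number. Put $\chi=\chi_1(\cdot-y)$ and $\tau=1-\chi^2/2$. Mix $\psi$ with an empty auxiliary Fermion field, $\psi\to\tau\psi+(1-\tau^2)^{1/2}\psi'$, and trace out $\psi'$. In normal-ordered expectations this replaces $\psi$ by $\tau\psi$. The repulsion decreases and the energy stays at least $E_0$, so

$$K\ge\sum_\sigma\int_x\psi_\sigma^\dagger(\varepsilon-\tau\varepsilon\tau-1+\tau^2)\psi_\sigma\ge\sum_\sigma\int_x\psi_\sigma^\dagger(c\,\chi\varepsilon\chi-C\chi^2)\psi_\sigma.$$

For the second inequality, note that $\varepsilon-\tau\varepsilon\tau$ is the kinetic form with bond weights $1-\tau_x\tau_{x'}\ge\chi_x^2/2$, minus the potential $\tau\cdot(\varepsilon\tau)=O(\chi^2)$.

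It follows that $\chi\Phi_1$, summed over spin, has kinetic energy at most $CM+C\|\chi\Phi_1\|_2^2$. Its Fourier components have norm at most $C$. Splitting the momenta at $\varepsilon=C\sqrt M$ gives $\mathcal N(\chi)^2\le C\sqrt M$. By (12) the same bound holds for $w=\chi(x_1)\chi_M(x_2-x_1-z)$. Jensen's inequality and the kernel bound now give

$$\int_x\chi(x)^2S(x+z_1,x+z_2)^2\le CM^{3/2},$$

uniformly in $y,z_1,z_2$. On the diagonal, $uMR$ is a positive average over such translates with total weight $\lambda_M$. So (13) and Minkowski's inequality prove (11).

Next we show that one electron seldom transfers much energy. From here on $M\ge2$ and the cutoff $\Lambda\ge2$ are at most fixed powers of $1/g$. Let $\psi^\#$ denote $\psi$ or $\psi^\dagger$. For $\hat f$ supported in $|k|\le\Lambda$,

$$\|(1-P_E)\psi(x)P_M\|\le M^C\lambda E^{-1/2}\qquad(E\ge4M),\tag{15}$$

$$\|(1-P_E)\psi^\#(f)P_M\|\le(\Lambda M)^C\lambda E^{-1/5}\|f\|_1\qquad\big(C(M+\Lambda^2)\le E\le\ell^{-2}\big).\tag{16}$$

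The equation of motion is $[\psi,K]=(\varepsilon-1)\psi+J$, with $J_\uparrow=\psi_\downarrow^\dagger\Delta$ and $J_\downarrow=-\psi_\uparrow^\dagger\Delta$. Let $\Pi=P_{2E}-P_E$ and $Y(x)=\Pi\psi(x)P_M$. Then

$$(K+\varepsilon)Y=Y+YK-\Pi JP_M.$$

Since $e^{-s\varepsilon}$ contracts the supremum norm, $(K+\varepsilon)^{-1}$ has norm at most $1/E$ here. The terms $Y+YK$ can be absorbed, and (10) gives $\|\Pi JP_M\|\le M^C\lambda E^{1/2}$. Summing over dyadic intervals proves (15), and with it (16) for $\psi$.

For creation operators fix a smooth radial $\theta$, equal to 1 on $|k|\le1$ and to 0 on $|k|\ge2$. Put $\theta_\Lambda=\theta(k/\Lambda)$ and $\phi=\theta_\Lambda\psi$. Now $Y=\Pi\phi^\dagger P_M$ obeys

$$KY=YK+(\varepsilon-1)Y+\Pi(\theta_\Lambda J^\dagger)P_M.$$

On band-limited functions $\varepsilon$ is bounded by $C\Lambda^2$ in the supremum norm, so the first two terms are again absorbed. By (10) and (11) the last is at most $(\Lambda M)^C\lambda E^{3/4}\ln2E$. We divide by $E$ and sum over dyadic intervals, the last one ending at $\ell^{-2}$.

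Above $\ell^{-2}$ we separate the doubly occupied part. Let $D=\ell^2\int_xf\psi_\sigma^\dagger n_{-\sigma}$, so that $\psi_\sigma^\dagger(f)-D$ commutes with the repulsion. Both $D$ and $\ell^2$ times its commutator with the kinetic energy are finite sums of operators $\int_xf(x)D_x$, where $D_x=\ell^2\psi^\dagger\psi^\dagger\psi$ involves only $x$ and its neighbours. For $\Phi\in\mathcal B_M$, (10) bounds both $\|D_x\Phi\|$ and $\|D_x^\dagger\Phi\|$ by $C\sqrt M$. Also $\{D_x^\dagger,D_y\}=0$ beyond two lattice spacings. Bounding the squared norm by the anticommutator gives $\|\int_xfD_x\Phi\|\le C\ell\sqrt M\|f\|_2$. Hence

$$\|D\Phi\|+\ell^2\|K(\psi^\dagger(f)-D)\Phi\|\le(\Lambda M)^C\ell\|f\|_1.$$

The left side bounds the part of $\psi^\dagger(f)\Phi$ with $K>\ell^{-2}$. Since $\ell\le C\lambda E^{-1/5}$, (16) follows.

We come to the key step, the replacement of the constraint by a weak interaction. Henceforth $O(\cdot)$ refers to the norm, is uniform in position, and may contain a fixed power of $M$. Take $\Lambda$ to be a sufficiently large power of $M$, and write $P=P_M$. Then

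$$P\Delta(x)P=\lambda P\phi_\downarrow(x)\phi_\uparrow(x)P+O(\lambda^2),\qquad P\psi(x)P=P\phi(x)P+O(\lambda).\tag{17}$$

To see this, put $Y(X)=P\psi_\downarrow(x_2)\psi_\uparrow(x_1)P$ and $d(x)=uY(x,x)$. In (9) the terms containing $un_{-\sigma_i}$ have the form $\pm\psi^\dagger\psi\Delta$. Between projectors they are $O(\lambda)$ by (10). Thus

$$(\varepsilon_X+V+1)Y=\mathcal AY+O(\lambda),\qquad\mathcal AY=3Y+YK-KY.\tag{18}$$

The map $\mathcal A$ has norm at most $3+2M$ and does not act on $X$. Let $R,R_0$ now be the resolvents above with parameter 1, and let $Y_0$ be $R_0$ applied to the right side of (18).

We use the standard heat kernel bounds $p_s\le C(1+1/s)$, $\|\nabla p_s\|_1\le Cs^{-1/2}$ and $\int_z|z|p_s\le Cs^{1/2}$ for $p_s=e^{-s\varepsilon}\delta$. They show that $R_0$ takes bounded functions to Lipschitz functions, so $Y_0$ has Lipschitz constant $O(1)$. Since $d=O(\lambda)$,

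$$Y=Y_0-R_0VY=Y_0+O(\lambda)\,G_1(x_1-x_2).$$

The right side of (18) is therefore $\mathcal AY_0+O(\lambda)(1+G_1)$. Apply $uR$ and use (14) with $G_1*G_1\le C$. This gives $d=uR\mathcal AY_0|_{x_1=x_2}+O(\lambda^2)$. The first term has Lipschitz constant $O(\lambda)$, because $uR$ has weight $\lambda$ on the diagonal and commutes with simultaneous translations.

On the diagonal, $Y=Y_0-R_0VY$ reads

$$d/u+\Gamma*d=Y_0(x,x),\qquad\Gamma(z)=\int_0^\infty e^{-s}p_s(z)^2\,ds.$$

Here $\int_z\Gamma=G_1(0)\le1/\lambda$ and $\int_z|z|\Gamma\le C$. The decomposition of $d$ just obtained gives $\Gamma*d=G_1(0)d+O(\lambda)$. By (2), $d=\lambda Y_0(x,x)+O(\lambda^2)$.

It remains to remove the high momenta from $Y_0$, which satisfies $Y_0=R_0\mathcal AY_0+O(\lambda)$. Let $\Theta=\theta_\Lambda\otimes\theta_\Lambda$, and let $\Theta'$ be the same with $\Lambda/2$. Since $\Theta'\Theta=\Theta'$,

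$$(1-\Theta)Y_0=(1-\Theta')R_0\,\mathcal A\,(1-\Theta)Y_0+O(\lambda).$$

By the Lipschitz property, $(1-\Theta')R_0$ has norm at most $C/\Lambda$ on bounded functions. For large $\Lambda$ we conclude that $(1-\Theta)Y_0=O(\lambda)$. Also $\Theta(Y_0-Y)=O(\lambda)$, because $\int_xG_1=1$. This proves the first part of (17). The second follows by the same contraction from $(\varepsilon+1)Y=2Y+YK-KY+O(\lambda)$, for $Y=P\psi P$.

We can now write down the effective equation of motion. In $P_M\psi^\dagger\Delta P_M$ insert $P_{4M}$ between the two factors, apply (17) with $4M$ in place of $M$, and remove $P_{4M}$ again. By (15) each step costs $O(\lambda^2)$. Define

$$\tilde J(f)=[\psi(f),K]-\psi(\xi f),\qquad B_\sigma=\big(\phi_{-\sigma}^\dagger\phi_{-\sigma}-\tfrac1{4\pi}\big)\phi_\sigma,\qquad B(f)=\int_x\bar fB.$$

For $\hat f$ supported in $|k|\le\Lambda$, where $\varepsilon_k=k^2+O(\ell^2)$, the result is

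$$P_M\tilde J(f)P_M=\lambda P_MB(f)P_M+O(\lambda^2)\|f\|_1,\qquad\|B(f)\|=O(1)\|f\|_2.\tag{19}$$

The second bound holds because $\|B(f)\|^2\le\|\{B(f),B(f)^\dagger\}\|$, and $\|\{B(x),B^\dagger(y)\}\|$ decays rapidly in $x-y$.

Below we use (16) and (19) a fixed number of times with successively larger $M$ and $\Lambda$. All of these remain bounded by a power of the original $M$. The lattice $L^1$ norm of a periodized band-limited function is at most $C$ times its $L^1$ norm in the plane. There the Schwarz inequality gives

$$\|f\|_1\le C\|\hat f\|_2^{1/2}\|\nabla^2\hat f\|_2^{1/2}.\tag{20}$$

Two consequences of (19) are needed. First, write $\phi(x)=\psi(f)$ and $\phi_t(x)=\psi(e^{-it\xi}f)$. By (20), $\|e^{-it\xi}f\|_1=O(1+|t|)$. Integrate (19) in time between projectors $P_E$, with $E$ a large power of $M$, and remove the left projector by (16). This gives

$$e^{-itK}\phi^\#(x)e^{itK}P_M=\phi_t^\#(x)P_M+O\big(\lambda(1+|t|)\big)\tag{21}$$

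for $|t|\le1/\lambda$. For larger $t$ the estimate is trivial. It extends to a product of two or three fields acting on $\Psi$, one factor at a time. Indeed, by (16) each partial product is within $O(\lambda)$ of a vector of bounded energy.

Second, $\Psi$ contains few excitations. Let $\hat f$ be a smooth bump function of $\xi_k/\delta$, supported in $\delta/2\le\xi_k\le4\delta$, with $\lambda\le\delta\le C\Lambda^2$. Differentiating in $s$ shows that

$$\psi(f)\Psi=-\int_0^\infty e^{-sK}\tilde J(e^{-s\xi}f)\Psi\,ds.$$

The $L^2$ and $L^1$ norms of $e^{-s\xi}f$ are $O(\delta^{1/2})e^{-s\delta/4}$ and $O(\delta^{-1/2})e^{-s\delta/4}$. We use (19) for the low-energy part of the vector and (16) for the rest, and find

$$\psi(f)\Psi=O(\lambda\delta^{-1/2}+\lambda^2\delta^{-3/2})=O(\lambda\delta^{-1/2}).\tag{22}$$

The same argument, with $e^{s\xi}$, bounds $\psi^\dagger(f)\Psi$ for shells with $\xi_k<0$. Sum the squares over dyadic $\delta$, and add the region $|\xi_k|\le\lambda$, whose area is $O(\lambda)$. We obtain $\int_{|k|\le2\Lambda}|n_k-\mathbf 1_{|k|<1}|=O(\lambda)$. Split $\phi_t=a+b^\dagger$, where $a$ contains the modes with $|k|\ge1$. Since $\Psi$ has definite momentum, for all $x$ and $t$,

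$$a\Psi=O(\lambda^{1/2}),\qquad b\Psi=O(\lambda^{1/2}).\tag{23}$$

We can now prove (5). Consider the vector

$$\int dt\,e^{-itK}\tilde J(f^t)^\dagger\Psi=L^{-1}\sum_kF(k,K-\xi_k)(K-\xi_k)c_k^\dagger\Psi.\tag{24}$$

Its terms have different momenta, so its norm is $\|\omega F\|_{\nu^+}$. It lies in the range of $P_{2M^2}$, and so does the same integral with $B$ in place of $\tilde J$. By (19) and (21) it equals

$$\lambda\int dt\int_xf^t(x)B_t^\dagger(x)\Psi+O(\lambda^2)\int dt\,(1+|t|)\|f^t\|_1,$$

where $B_t$ is built from $\phi_t$. On normal ordering, the contraction $\{b,b^\dagger\}=1/4\pi+O(1/L)$ cancels the constant in $B$. By (23),

$$B_{t\sigma}^\dagger(x)\Psi=a_\sigma^\dagger a_{-\sigma}^\dagger b_{-\sigma}^\dagger\Psi+O(\lambda^{1/2}).$$

The scalar product of two such three-particle vectors is a product of three anticommutators, plus terms that begin with a creator and end with an annihilator. By (23) those terms are $O(\lambda)$. Integrated against $f^t(x)$ and its conjugate, the anticommutators give exactly $\|F\|_{\rho^+}^2$, since $\theta_\Lambda=1$ on every momentum that contributes.

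All the errors in the norm of (24) are therefore $O(\lambda^{3/2})N(F)$, which proves (5) for particles. For holes start from $\int dt\,e^{-itK}\tilde J(f^t)\Psi$, and use $B_{t\sigma}\Psi=b_\sigma^\dagger a_{-\sigma}^\dagger b_{-\sigma}^\dagger\Psi+O(\lambda^{1/2})$.

To apply (5) we need the size of $\rho$ at $L=\infty$. In (4) put $p,p'=Q\pm v$, so that

$$r=2Q-k,\qquad\omega=2(v^2-y),\qquad y=|k-Q|^2.$$

For bounded $k$ the momentum $Q$ is bounded, and integration over $v$ gives $\rho_k^\pm([-s,s])\le Cs$ for all $s>0$.

Consider (6) first. By (16) there is a constant $s_0$ such that the weight at $|\omega|>s_0$, integrated over $|k|\le2$, is at most $C\lambda^2$. For $\lambda^{1/2}\le s\le2s_0$, cover $|k|\le2$ by $O(1/s)$ discs of radius $\sqrt s$ with bounded overlap. For each disc let $F$ be a bump function on that disc times a bump function of $\omega/s$. The $L^1$ norm in (20) is unchanged by dilating $\hat f$ or multiplying it by a linear phase. So $\|f^t\|_1\le Cs(1+s|t|)^{-3}$, and $N(F)\le C$. Squaring (5) and summing over the discs,

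$$\int_{|k|\le2}\int_{|\omega|\le s}\omega^2d\nu_k^\pm\le C(\lambda^2s+\lambda^3/s)\le C\lambda^2s.\tag{25}$$

The left side of (6) is $\int_k|\hat f|^2\int|e^{-it\omega}-1|^2d\nu_k^+$. The region $|\omega|\le\lambda^{1/2}$ contributes at most $C\lambda^{5/2}t^2$. Each dyadic interval $|\omega|\sim s$ above it contributes at most $C\lambda^2s\min(t^2,s^{-2})$, and these sum to at most $C\lambda^2|t|$. This proves (6). The proof for holes is the same with $\nu^-$.

For (7), note that $n_k$ is the total weight of $\nu_k^-$, and $1-n_k$ that of $\nu_k^+$. On the outer and inner shells respectively, $K\ge0$ confines these measures to $|\omega|\ge q/2$. Put $E=q^{-6}$ and

$$F=\zeta\big(\pm(k^2-1)/q\big)\,\beta(\omega)/\omega.$$

Here $\beta$ is a smooth cutoff equal to 1 on $q/2\le|\omega|\le2E$ and vanishing outside $q/4\le|\omega|\le4E$.

The shell has area of order $q$, and the corresponding $f$ in (16) has $\|f\|_1\le Cq^{-1/2}$. After dividing by the square root of the area, the part with $|\omega|>2E$ therefore has norm at most $C\lambda E^{-1/5}/q=C\lambda q^{1/5}$. The error in (5) is at most $q^{-C}\lambda^{3/2}$, which is smaller still if $q\ge g^\kappa$ with $\kappa$ small. With $z_\pm(k)=\int d\rho_k^\pm/\omega^2$, we obtain

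$$\sqrt{n_{\rm out}}=\lambda\sqrt{\langle z_-\rangle_{\rm out}}+O(\lambda q^{1/5}),\qquad\sqrt{1-n_{\rm in}}=\lambda\sqrt{\langle z_+\rangle_{\rm in}}+O(\lambda q^{1/5}),\tag{26}$$

where the constants now depend only on $u_0$.

An anomalous exponent would appear as a logarithmic divergence of $z_\pm$ at the Fermi surface. For $z_+$ with $|k|\le1$, or $z_-$ with $|k|\ge1$, we have

$$|\omega|=|k^2-1|+|p^2-1|+|p'^2-1|+|r^2-1|.$$

So $|\omega|\le s$ confines $p,p',r$ to a shell of width $O(s)$. At fixed $p$ and $|p'|$, the condition on $r$ leaves a set of directions of $p'$ of measure at most $C(s/|p-k|)^{1/2}$. Hence $\rho_k^\pm([-s,s])\le Cs^{5/2}$ for small $s$.

Together with the linear bound at large $s$, this makes the integrals $z_\pm$ converge uniformly at both ends. By dominated convergence they tend to their values on the Fermi circle. It remains to compute $z=z_++z_-$ at $|k|=1$.

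For both terms $|Q|<1$, and $|r|<1$ exactly when $y<h=1-Q^2$. Draw a chord of the Fermi circle through $Q$, at an angle $\vartheta\in(0,\pi/2)$ to the perpendicular to $Q$. Its half-length is $W=(h+Q^2\sin^2\vartheta)^{1/2}$. The point $Q$ cuts it into lengths $W(1\pm T)$, with $T=Q\sin\vartheta/W$, whose squares are

$$s_\pm=h\,\frac{1\pm T}{1\mp T}.$$

For $v$ along this chord, $p$ and $p'$ are both outside when $v^2>s_+$, and both inside when $v^2<s_-$.

Integrating over the direction of $Q$ is equivalent to moving $k$ round the circle. The point $k$ is the end of a second chord, at angle $\vartheta'$, whose quantities we mark by primes. For $z_\pm$ we have $y=s'_\mp$, and the arc element is $(1\mp T')\,d\vartheta'$, counted twice. Using $d^2p\,d^2p'=4\,d^2Q\,d^2v$ and integrating over $v^2$, we find $z=4(2\pi)^{-4}\int_0^1Q\,I(Q)\,dQ$, where

$$\begin{aligned}I&=\iint d\vartheta\,d\vartheta'\Big[\frac{1-T'}{s_+-s'_-}+\frac{1+T'}{s'_+-s_-}-\frac{1+T'}{s'_+}\Big]\\&=\frac1h\iint d\vartheta\,d\vartheta'\Big[\frac{1-T'^2}{T+T'}-1+T'\Big]\\&=\frac1h\iint d\vartheta\,d\vartheta'\Big[\frac{TW^2-T'W'^2}{Q^2(\sin^2\vartheta-\sin^2\vartheta')}-1\Big].\end{aligned}\tag{27}$$

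The last step uses $1-T^2=h/W^2$. For any smooth $j$,

$$\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{j(\vartheta)-j(\vartheta')}{\sin^2\vartheta-\sin^2\vartheta'}\,d\vartheta\,d\vartheta'=\frac{\pi^2}4\big[j(\pi/2)-j(0)\big].\tag{28}$$

Indeed, write the numerator as the integral of $dj/d\vartheta_0$. In the variables $w=\tan\vartheta/\tan\vartheta_0$ and $w'=\tan\vartheta'/\tan\vartheta_0$, the coefficient of $dj/d\vartheta_0$ is

$$2\int_0^1dw'\int_1^\infty\frac{dw}{w^2-w'^2}=2\sum_{n\ge0}\frac1{(2n+1)^2}=\frac{\pi^2}4.$$

Since $TW^2$ runs from 0 to $Q$, (27) gives $I=\pi^2/[4Q(1+Q)]$. Hence $z=\ln2/16\pi^2$, or $\lambda^2z=g^2\ln2$. With (26) this proves (7).

Finally we prove (8). The kernel $A_t(x,y)$ is integrable and band-limited, so all cutoffs can be fixed constants. Take $P=P_E$ with $E$ large. By (16), $(1-P)A_\sigma^\dagger\Psi=O(\lambda)$, and inserting $P$ in (8) costs $O(\lambda^2)$. By (15), inserting a larger projector between the two fields in $PA_\downarrow^\dagger(s)\Psi$ also costs $O(\lambda^2)$. Apply (19) to each field, and then remove that projector:

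$$(K-i\partial_s)PA_\downarrow^\dagger(s)\Psi=\lambda P\int_x\int_yA_s(x,y)\big[\phi_\uparrow^\dagger\phi_\uparrow(x)-\phi_\uparrow^\dagger\phi_\uparrow(y)\big]\phi_\downarrow^\dagger(x)\phi_\downarrow(y)\Psi+O(\lambda^2).$$

We insert this in Duhamel's formula. The boundary term is $\langle A_\downarrow(t)\Psi,A_\uparrow(0)\Psi\rangle+O(\lambda^2)$. It is $O(\lambda^2)$, because (22) at fixed $\delta$ gives $A_\sigma\Psi=O(\lambda)$.

In the integral term, (21) replaces the evolved vector on the left by $A_\uparrow^\dagger(s-t)\Psi$. By (23) the remaining expectation may be taken in the free Fermi sea, with error $O(\lambda^{1/2})$. The up spins give the function $v(x)=\overline{A_{s-t}(x,x)}$. The down spins give ${\rm Tr}\,\gamma[v,A_s]$, where $\gamma$ projects on the Fermi disc. Since $A_s\gamma=A_s$ and $\gamma A_s=0$, this trace is $\int_xv(x)A_s(x,x)$, and (8) follows.

These results apply at low density, and they say nothing about the neighbourhood of half filling. They involve averages over small regions of momentum, and they reach times and distances that are powers of $1/g$. They do not construct a Fermi liquid at arbitrarily low energy and fixed density, where pairing is expected to intervene. Nor do they exclude a velocity splitting smaller than $g^{5/4}$, or an exponent of higher order than $g^2$. We do not expect the power $5/4$ to be optimal, since the golden rule suggests a lifetime of order $g^{-2}$. The range covered does contain the scales at which the effects predicted in [2] would be visible, and there the fully projected model shows neither of them.

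**ACKNOWLEDGEMENT**

The question is that of [1,2], and the background in (5) is the one predicted by perturbation theory [3,4]. Equation (9) is a pull-through formula of the kind familiar in field theory. Its use with Kato's inequality is modelled on the subsolution estimates for atomic densities in [15]. The pair field $\Delta$ is familiar from the theory of the contact [16]. Bounding odd Fermion operators by their anticommutators is a known device, used for instance in [17].
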